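\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\dd{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\per}{per}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Linear-Space Indexing for Three-Dimensional Pattern Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to preprocess a $d$-dimensional string of size $n$ so that we can count and locate the occurrences of a box-shaped pattern of size $m$ with arbitrary side lengths. For $d=2$, near-linear space and near-linear query time were recently achieved together [Gawrychowski and G\'orkiewicz, ESA 2025], but for $d=3$ the same approach takes $\Theta(n^{4/3})$ space. We show that in three dimensions it is enough to store the text and $o(n)$ further bits. We can then count the occurrences of any pattern, and find one of them, in $\Ot(m)$ worst-case time, and report all $k$ of them in $\Ot(m+km^{2/3})$ time. For every fixed $d$, the same space supports counting in $\Ot(m+m^{3-6/d})$ time. We also show that, under a conjecture on set intersection, reporting in $\Ot(m+k)$ time is impossible in near-linear space for $d=3$.
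\end{abstract}

\section{Introduction}

An index for a text is a data structure that tells us whether, how often, and where a pattern occurs, in time governed by the size of the pattern and not by the size of the text. For ordinary strings the benchmark is the suffix tree~\cite{Weiner}. It takes linear space, counts the occurrences of a pattern of length $m$ in $\Oh(m)$ time, and lists them in constant time each.

Images are two-dimensional strings, and volumetric scans and videos are three-dimensional ones. Searching such arrays without an index has been understood since the 1970s~\cite{Baker,Bird}. Indexing them is harder. If all sides of the pattern are equal, the pattern can be read as a one-dimensional string, layer by layer, and this gives analogues of suffix trees and suffix arrays in two~\cite{Giancarlo95} and more~\cite{GG97,KKP} dimensions. For arbitrary rectangles, Giancarlo~\cite{Giancarlo93} gave an index of size $\Oh(n^{3/2})$ for a text of size $n$, with a matching lower bound for a class of trie-like indexes. Three decades later, Gawrychowski and G\'orkiewicz~\cite{GG25} went around this lower bound and reported all $k$ occurrences in $\Oh(m+k\log^\varepsilon n)$ time using $\Oh(n\log n)$ space.

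Their index treats every pattern width $w$ separately and stores $n/w$ sampled positions for it, so the total is a harmonic sum. This is specific to the plane. In three dimensions one has to treat every cross-section $a_1\times a_2$, at the cost of $n/\max(a_1,a_2)$ samples, and for a cubic text these add up to $\Theta(n^{4/3})$. A general way to trade space for time is function inversion~\cite{Hellman,FN}, which saves a factor of $R$ in space at the price of $\Ot(R^3)$ time. Applied to each pattern shape with $R=m$, it finds an occurrence in $\Ot(m^3)$ time and near-linear space. Better bounds follow from recent one-dimensional indexes based on inversion~\cite{BBM}. In particular, an index of Charalampopoulos et al., as stated in~\cite{Tiny}, uses $\Oh(n/t)$ words and answers a query of length $\ell$ in $\Ot(\ell+t^3/\ell^2+(1+t^2/\ell)k)$ time. Applying it to every cross-section with $t=a_1a_2$ gives near-linear space and query time $\Ot(m^{4/3}+km)$. To the best of our knowledge, no three-dimensional index of near-linear size with near-linear query time was known, even for deciding whether the pattern occurs.

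\paragraph{Our contribution.}
We give such an index. In fact, it is much smaller than the text.

\begin{theorem}\label{thm:3d}
A three-dimensional text of size $n$ can be augmented with $o(n)$ bits so that, given a pattern of size $m$ with arbitrary side lengths, we can count its occurrences and find one of them (if there is any) in $\Ot(m)$ time, and report all $k$ occurrences in $\Ot(m+km^{2/3})$ time.
\end{theorem}

For counting, the space is optimal up to a lower-order term and the time up to polylogarithmic factors. Theorem~\ref{thm:3d} is the case $d=3$, $c=2$ of the following statement, in which always $r\le m^{1-2/d}$.

\begin{theorem}\label{thm:main}
Fix constants $d\ge2$ and $c\ge0$. For a $d$-dimensional text of size $n$, there is a data structure of $\Oh(n/\log^c n)$ words, on top of the read-only text, with the following guarantee. Given a pattern of size $m$ whose $d-2$ shortest sides have product $r$, it counts the occurrences and finds one of them (if there is any) in $\Ot(m+r^3)$ time, and reports all $k$ occurrences in $\Ot(m+r^3+kr^2)$ time.
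\end{theorem}

The structure can be built in $\Ot(n^{2-2/d})$ time. Our query time is not near-linear for $d\ge4$, and for $d=3$ we pay more than polylogarithmic time per reported occurrence. Some overhead of the latter kind seems unavoidable: in Section~\ref{sec:barrier} we show that, under a conjecture on set intersection, reporting in $\Ot(m+k)$ time needs $n^{7/6-o(1)}$ space.

\paragraph{Techniques.}
As in~\cite{GG25}, we fix the cross-section, view the pattern as a one-dimensional string, and reduce to planar range searching. For $d=3$ the resulting point sets are too large by a factor of $r$, the shortest side of the pattern. As $r^3\le m$, we have time for polylogarithmically many inversions, and no more. Two things are needed to stay within this budget.

First, a pattern must turn into $\Oh(1)$ range queries, so we cannot try all of its alignments with regularly spaced samples. Synchronizing sets~\cite{KK19} remove the need for this, but storing one for every cross-section again takes $n^{4/3}$ space. We store them only for cross-sections whose sides are powers of two, and show that the points for any other cross-section can be generated from them on demand. The delicate case is a pattern whose parts are periodic with different periods. There we adapt the modular counting of Kempa and Kociumaka~\cite{KK22}, and align the periods in the way Marcus and Sokol~\cite{MS} do for two-dimensional Lyndon words.

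Second, we need range counting over points that are not stored and can only be compared. Aronov, Cardinal, Dallant, and Iacono~\cite{ACDI} count over implicit points with integer coordinates in $\Ot(R^4)$ time, which would again give $m^{4/3}$. We obtain $\Ot(R^3)$ by truncating a range tree and recovering a whole bucket in one inversion. Thankachan~\cite{Tiny} recovers the entries between two samples of a suffix array in a similar spirit, and the listing of all preimages is also studied in~\cite{McCauley,BBM,DGYZ}. Our inversion routine is a variant of the classical ones~\cite{Hellman,FN,Oechslin}, and we include a short analysis.

\paragraph{Computational model.}
We work in the word RAM with $\Theta(\log n)$-bit words. Characters are integers that fit in a word, and any character of the text can be read in constant time. The $\Ot(\cdot)$ notation hides factors polylogarithmic in $n$, with exponents depending on $d$ and $c$. Randomness is used only in the construction. With high probability, that is, with probability $1-n^{-C}$ for any chosen constant $C$, the constructed structure is correct for all patterns at once. Queries are deterministic and their bounds are worst-case.

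\section{Preliminaries}

\paragraph{One-dimensional strings.}
Positions are numbered from $0$, and $X[i\dd j)$ is the substring occupying positions $i,\dots,j-1$. A positive integer $p$ is a period of $X$ if $X[i]=X[i+p]$ whenever both are defined, and $\per(X)$ is the smallest period. We use three standard consequences of the periodicity lemma~\cite{FW}.
\begin{itemize}
\item[(P1)] A substring of $X$ of length at least $2\per(X)$ has smallest period $\per(X)$.
\item[(P2)] Two substrings of $X$ of the same length, at least $\per(X)$, are equal if and only if their starting positions are congruent modulo $\per(X)$.
\item[(P3)] If two substrings with smallest periods $p$ and $p'$ overlap in at least $p+p'$ positions, then $p=p'$ and their union has period $p$.
\end{itemize}

\paragraph{Multi-dimensional strings.}
A $d$-dimensional string is an array of characters. Its \emph{shape} is the vector of its side lengths, and its \emph{size} is their product. The text $T$ has shape $(n_1,\dots,n_d)$. A \emph{fragment} is a subarray given by an interval in each coordinate, and an \emph{occurrence} of the pattern $P$ is a fragment of $T$ equal to $P$.

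\paragraph{Strips and meta-characters.}
A \emph{cross-section} is a vector $a=(a_1,\dots,a_{d-1})$ of positive integers. We write $|a|=a_1\cdots a_{d-1}$ and $\bar a=\max_i a_i$. The \emph{$a$-strip at offset $x$} is the fragment of $T$ that occupies $[x_i,x_i+a_i)$ in each coordinate $i<d$ and the whole last coordinate. We regard it as a one-dimensional string of length $n_d$. Its symbols, called \emph{meta-characters}, are its slices of shape $(a,1)$. For a fixed $a$, all $a$-strips have total length at most $n$.

\paragraph{Tools.}
Throughout, $L$ is the smallest power of two that is at least $16$ and at least $\log^{c+d+1}n$. Note that $L=\Ot(1)$. The first tool is a sampled version of Karp--Rabin fingerprints~\cite{KR}.

\begin{lemma}\label{lem:fp}
There is a function $\Phi$ from $d$-dimensional strings to $\Oh(\log n)$-bit integers such that two fragments of $T$ of the same shape are equal if and only if their values of $\Phi$ are equal. With $\Oh(n/L)$ words on top of $T$, we can compute $\Phi$ of any fragment of $T$ in $\Ot(1)$ time. The same is possible for fragments of a pattern after $\Ot(m)$-time preprocessing.
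\end{lemma}

\begin{proof}
Take a prime $Q=n^{\Theta(1)}$ larger than every character, and random nonzero $\xi_1,\dots,\xi_d\in\Z_Q$. Let $\Phi(B)=\sum_x B[x]\xi^x \bmod Q$, where $\xi^x=\prod_i\xi_i^{x_i}$. Two different fragments of the same shape collide with probability at most $dn/(Q-1)$, and there are at most $n^3$ such pairs. Hence for a large enough $Q$ there are no collisions with high probability.

Let $S(y)$ be the sum of $T[x]\xi^x$ over all $x$ with $x_i<y_i$ for every $i$. The fingerprint of a fragment is the alternating sum of $S$ over its $2^d$ vertices, divided by a monomial in $\xi$. We store $S(y)$ only if all coordinates of $y$ are positive and one of them is divisible by $L$. These are at most $dn/L$ values, and $S(y)=0$ if a coordinate is zero. For any other $y$, round all coordinates down to multiples of $L$ to obtain $y'$. The sum over the box between $y'$ and $y$ has at most $L^d$ terms, so we compute it directly. It equals an alternating sum of $2^d$ values of $S$, all of which are known except $S(y)$, so we can solve for $S(y)$. For a pattern we compute all prefix sums.
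\end{proof}

We order meta-characters of the same shape by their fingerprints. Binary search then gives the longest common prefix, and so the lexicographic order, of two substrings of $a$-strips, or of their reversals, in $\Ot(1)$ time. This also applies to substrings of $P$, provided that $P$ occurs in $T$.

The second tool is the string synchronizing set of Kempa and Kociumaka.

\begin{theorem}[\cite{KK19}]\label{thm:sync}
Given a string $X$ over a polynomially bounded integer alphabet and an integer $1\le\tau\le|X|/2$, we can compute in $\Oh(|X|)$ time a set $\mathsf S\subseteq\{0,\dots,|X|-2\tau\}$ of size $\Oh(|X|/\tau)$ such that:
\begin{itemize}
\item if $X[i\dd i+2\tau)=X[j\dd j+2\tau)$, then $i\in\mathsf S$ if and only if $j\in\mathsf S$;
\item for $0\le i\le|X|-3\tau+1$, we have $\mathsf S\cap[i,i+\tau)=\emptyset$ if and only if $\per(X[i\dd i+3\tau-1))\le\tau/3$.
\end{itemize}
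\end{theorem}

\section{Multi-Dimensional Index Construction}\label{sec:index}

This section proves Theorem~\ref{thm:main}, by a reduction to range searching over points that are computed instead of stored.

An \emph{implicit point set} consists of items $0,\dots,N-1$, where $N\le n^{\Oh(1)}$, some of which are \emph{valid}. The valid items have integer weights of $\Oh(\log n)$ bits and are equipped with two total orders $\prec_1$ and $\prec_2$. We require that testing validity, computing a weight, and comparing two items in either order take $\Ot(1)$ time. Whenever we define an order by keys, ties are broken by item number. A \emph{range} is the intersection of an interval of $\prec_1$ and an interval of $\prec_2$. Each interval is specified by a procedure that tells in $\Ot(1)$ time whether a valid item lies before, inside, or after it. We prove the following lemma in Section~\ref{sec:range}.

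\begin{lemma}\label{lem:range}
For an implicit point set with $N$ items and an integer $R\ge3$, there is a data structure of $\Oh((N/R)\log^2n)$ words that, given a range, returns the number of its items, their total weight, and one of them in $\Ot(R^3)$ time, and reports all $k$ of them in $\Ot(R^3+kR^2)$ time. If $N<R^3$, nothing is stored. The structure can be built in $\Ot(N)$ time, with high probability of success.
\end{lemma}

The index has one component for each axis, and a pattern is sent to the component of its longest side. We describe the component for the last axis. The pattern thus has shape $(a,\ell)$ with $\bar a\le\ell$, and $r=|a|/\bar a$. It is a string of $\ell$ meta-characters, to be found in the $a$-strips. For each cross-section $a$ with $a_i\le n_i$ for all $i$ and $\bar a\le n_d$, we will build $\Oh(1)$ instances of Lemma~\ref{lem:range}, each with
\begin{equation}\label{eq:budget}
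R=\Ot(r)\qquad\text{and}\qquad \frac NR=\Oh\!\left(\frac{n}{L|a|}\right).
\end{equation}
For now we assume that $P$ occurs in $T$, so that all comparisons of fingerprints are exact. The assumption is removed at the end of the section.

\paragraph{Thin cross-sections.}
Suppose that $\bar a<L$. The items are the $n$ cells of $T$. A cell $(x,i)$ is valid if the $a$-strip at offset $x$ fits in $T$, and its key in both orders is the suffix of this strip starting at position $i$. The occurrences of $P$ are the items whose keys begin with $P$, and they form a range. The choice $R=L|a|\le L^d$ satisfies~\eqref{eq:budget}.

From now on $\bar a\ge L$ and $R=Lr$. To satisfy~\eqref{eq:budget}, we need point sets with $\Oh(n/\bar a)$ items.

\paragraph{Corners.}
As in~\cite{KMR,GG25}, we cover a cross-section by overlapping ones whose sides are powers of two. Let $q_i$ be the largest power of two not exceeding $a_i$. For $\kappa\in\{0,1\}^{d-1}$, the \emph{$\kappa$-corner} of the $a$-strip at offset $x$ is the $q$-strip at the offset with coordinates $x_i+\kappa_i(a_i-q_i)$. Corners of substrings and of $P$ are defined in the same way. The corners cover the strip, so two substrings of $a$-strips are equal if and only if all their corresponding corners are equal.

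Let $\tau=\bar q/4$. Then $\tau\ge L/4$ and $\bar a/8<\tau\le\ell/4$. A \emph{window} is a substring of length $2\tau$, and a string is \emph{long} if its length is at least $3\tau-1$. In particular, $P$ is long.

\paragraph{Marks and runs.}
The objects defined in this paragraph depend only on $q$, so they are shared by all cross-sections that round to $q$. We concatenate the $q$-strips, replace the meta-characters by their ranks, and apply Theorem~\ref{thm:sync}. A window of a $q$-strip is \emph{marked} if it starts at a position of $\mathsf S$. There are $\Oh(n/\tau)$ marked windows, and a window equal to a marked one is marked. We store an array of their locations and a sorted array of their fingerprints.

A \emph{run} is a long substring of a $q$-strip that has smallest period at most $\tau/3$ and cannot be extended in either direction while keeping this period.

\begin{lemma}\label{lem:runs}
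A long substring of a $q$-strip that contains no marked window has smallest period at most $\tau/3$. A long substring with such a period lies in exactly one run. There are at most $n/\tau$ runs.
\end{lemma}

\begin{proof}
If a long substring contains no marked window, then by Theorem~\ref{thm:sync} each of its substrings of length $3\tau-1$ has smallest period at most $\tau/3$. Consecutive ones overlap in $3\tau-2\ge2\tau/3$ positions, so by (P3) they all have the same period, and so does their union. Extending a long substring with such a period as far as possible gives a run. By (P3) and maximality, two different runs of one strip overlap in fewer than $2\tau/3$ positions. This gives uniqueness, and it shows that the first $\tau$ positions of different runs are disjoint.
\end{proof}

Let $Y$ be a run, or a corner of $P$ with smallest period at most $\tau/3$, and let $p=\per(Y)$. Positions of a run are counted in its strip. By (P2), $Y$ has exactly $p$ different windows, and each of them appears in every long substring of $Y$. The \emph{root} of $Y$ is the one with the smallest fingerprint, and the \emph{base} $\beta$ of $Y$ is its starting position modulo $p$. By (P1), the root determines $p$. We store all runs sorted by offset and starting position, each with its endpoints, period, base, and the fingerprint of its root. A binary search finds the run containing a given long substring, if there is one.

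At query time, we look up the fingerprints of all windows of all corners of $P$ among those of the marked windows, in $\Ot(m)$ time. We call $P$ \emph{anchored} if one of them is found, and \emph{periodic} otherwise.

\paragraph{Anchored patterns.}
For each $\kappa$ we define an implicit point set whose items are the marked windows. Let item $z$ start at position $i$ of its $q$-strip. It is valid if this $q$-strip is the $\kappa$-corner of an $a$-strip $X$ that fits in $T$; such an $X$ is unique. The key of $z$ in $\prec_1$ is the reversal of $X[0\dd i)$, and its key in $\prec_2$ is $X[i\dd n_d)$. There are $\Oh(n/\bar a)$ items, and they are compared in $\Ot(1)$ time by Lemma~\ref{lem:fp}.

Suppose that the window at position $u$ of the $\kappa$-corner of $P$ was found. Then in every occurrence of $P$ the corresponding window is marked. The occurrences are therefore in one-to-one correspondence with the valid items whose first key begins with the reversal of $P[0\dd u)$ and whose second key begins with $P[u\dd\ell)$. These items form a range, so a single query to Lemma~\ref{lem:range} counts or reports them.

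\paragraph{Periodic patterns.}
If $P$ is periodic, then by Lemma~\ref{lem:runs} each of its corners has smallest period at most $\tau/3$. We compute the periods, roots, and bases of the corners in $\Ot(m)$ time. Note that $P$ itself need not have a short period, because the periods of the corners may differ.

A \emph{stretch} is a long substring of an $a$-strip whose set of positions is the intersection of $2^{d-1}$ runs, one from each corner. By Lemma~\ref{lem:runs}, every occurrence of $P$ lies in exactly one stretch. A stretch begins where one of its runs begins, and this lets us enumerate the stretches implicitly. The items are the pairs $(\rho,\kappa)$ of a run and a corner index, so there are $\Oh(n/\bar a)$ of them. Let $\rho$ start at position $i$. The item is valid if
\begin{itemize}
\item the strip of $\rho$ is the $\kappa$-corner of an $a$-strip that fits in $T$,
\item every corner of this $a$-strip has a run containing the positions $[i,i+3\tau-1)$, and
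\item $\kappa$ is the lexicographically first corner in which this run starts at $i$.
\end{itemize}
Valid items correspond one-to-one to stretches. With $2^{d-1}$ binary searches we can test validity and retrieve the runs. It remains to decide where $P$ occurs in a stretch.

\begin{lemma}\label{lem:label}
Let $X$ be a stretch or a periodic pattern. From the periods, roots, and bases of its runs or corners we can compute in $\Ot(1)$ time a label, a modulus $\lambda$ determined by the label, and an integer origin $o$, all of $\Oh(\log n)$ bits, with the following property. Long substrings of the same length, starting at position $i$ in $X$ and at position $i'$ in $X'$, are equal if and only if the labels of $X$ and $X'$ are equal and $i-o\equiv i'-o'\pmod\lambda$.
\end{lemma}

\begin{proof}
Consider a single corner first, with periods $p,p'$ and bases $\beta,\beta'$. The two substrings agree in this corner if and only if the roots are equal and $(i-\beta)\bmod p=(i'-\beta')\bmod p'$. Indeed, equal long substrings have the same period and the same windows, so they have the same root at the same offsets. Conversely, the meta-character at any position $j$ is the one at position $(j-\beta)\bmod p$ of the root.

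For an integer $i$, define the \emph{state} $\sigma(i)=((i-\beta_\kappa)\bmod p_\kappa)_\kappa$, with one coordinate per corner. The two substrings are then equal if and only if all corresponding roots are equal and $\sigma(i)=\sigma'(i')$. The states of $X$ form one orbit of the map that adds $1$ to every coordinate of $\prod_\kappa\Z_{p_\kappa}$. This orbit is a cycle whose length $\lambda$ is the least common multiple of the periods, and two orbits are either equal or disjoint. Let $o$ be an integer for which $\sigma(o)$ is lexicographically smallest. Let the label consist of $\sigma(o)$ and the fingerprints of the roots. For equal roots, $\sigma(i)=\sigma'(i')$ holds exactly when the smallest states coincide and $i-o\equiv i'-o'\pmod\lambda$, as required.

To find $o$, we process the corners in order. The invariant is that the integers minimising the coordinates processed so far are those congruent to $o$ modulo $\lambda$, where initially $o=0$ and $\lambda=1$. Let the next corner have period $p$ and base $\beta$, and let $g=\gcd(\lambda,p)$. On these integers the next coordinate takes exactly the values in $\Z_p$ that are congruent to $o-\beta$ modulo $g$. The smallest is $\gamma=(o-\beta)\bmod g$. We solve the system $i\equiv o\pmod\lambda$, $i\equiv\beta+\gamma\pmod p$ with Euclid's algorithm, replace $o$ by the solution, and replace $\lambda$ by $\lambda p/g$. As $\lambda\le\tau^{2^{d-1}}$, all numbers have $\Oh(\log n)$ bits.
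\end{proof}

For a stretch that starts at position $i$ and has length $h$, let $s=(i-o)\bmod\lambda$ and $e=s+h$. For the pattern, with origin $o_P$, let $\varphi=(-o_P)\bmod\lambda$ and $b=\varphi+\ell$. By Lemma~\ref{lem:label}, $P$ occurs only in stretches with its own label. In such a stretch it occurs exactly at the positions $i-s+\varphi+j\lambda$, for the integers $j$ with
\[
s\le\varphi+j\lambda\qquad\text{and}\qquad b+j\lambda\le e .
\]
Since $0\le s,\varphi<\lambda$, the first condition means $j\ge0$ if $s\le\varphi$, and $j\ge1$ otherwise. Hence there is no occurrence if $e<b$, and for $e\ge b$ the number of occurrences is
\begin{equation}\label{eq:count}
\left\lfloor\frac{e-b}{\lambda}\right\rfloor+[s\le\varphi]
=\left\lfloor\frac e\lambda\right\rfloor-\left\lfloor\frac b\lambda\right\rfloor-[e\bmod\lambda<b\bmod\lambda]+[s\le\varphi],
\end{equation}
where $[\cdot]$ is $1$ if the condition holds and $0$ otherwise.

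We build two instances of Lemma~\ref{lem:range} on the stretches. In both, the weight is $\lfloor e/\lambda\rfloor$ and the first key is the pair (label, $e$). The second key is $s$ in one instance and $e\bmod\lambda$ in the other. The stretches with the label of $P$ and $e\ge b$ form an interval of $\prec_1$, so each of the four terms on the right of~\eqref{eq:count} is summed over them by one query.

A stretch with the label of $P$ contains an occurrence exactly when $e\ge b$ and $s\le\varphi$, or when $e\ge b+\lambda$ and $s>\varphi$. These are two disjoint ranges of the first instance. To report the occurrences, we report both ranges and output the arithmetic progression found in each stretch. At most $k$ stretches are reported.

\paragraph{Answering a query.}
In every case, we spend $\Ot(m)$ time on the pattern and then make $\Oh(1)$ queries to Lemma~\ref{lem:range} with $R=\Ot(r)$. This gives the bounds of Theorem~\ref{thm:main} for patterns that occur in $T$.

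For an arbitrary pattern, we first run the procedure that finds one occurrence, halting it if it exceeds its time bound or an operation is undefined. We compare the returned fragment with $P$, character by character, in $\Oh(m)$ time. If they are equal, then $P$ occurs and we proceed as above. Otherwise $P$ does not occur, since the procedure succeeds for every pattern that does.

\paragraph{Space.}
The fingerprints take $\Oh(n/L)$ words. There are $\Oh(\log^{d-1}n)$ vectors $q$, and the marks and runs take $\Oh(n/\tau)=\Oh(n/L)$ words for each. By~\eqref{eq:budget}, the instances of Lemma~\ref{lem:range} take
\[
\sum_a\Oh\!\left(\frac{n\log^2n}{L\,a_1\cdots a_{d-1}}\right)=\Oh\!\left(\frac{n\log^{d+1}n}{L}\right)=\Oh\!\left(\frac{n}{\log^cn}\right)
\]
words. The instances that store anything are located through a sorted directory, which fits in the same bound. This completes the proof of Theorem~\ref{thm:main}.

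\section{Range Searching over Implicit Points}\label{sec:range}

In this section we prove Lemma~\ref{lem:range}. We store only the top of a range tree~\cite{Bentley}, and recover its lowest nodes when they are needed.

\paragraph{Listing all preimages.}
Fiat and Naor~\cite{FN} showed that a function can be inverted faster when it has few collisions. We need all preimages of a value within the time that their bound gives for one. We use the rainbow tables of Oechslin~\cite{Oechslin}, for which pairwise independence is enough.

\begin{lemma}\label{lem:invert}
Let $M\le n^{\Oh(1)}$ be a prime and let $R^2\le M$. Let $f\colon\Z_M\to\Z_M$ be computable in $\Ot(1)$ time, with $|f^{-1}(y)|\le R$ for every $y$. There is a data structure of $\Oh((M/R)\log n)$ words that lists $f^{-1}(y)$ for any given $y$ in $\Ot(R^3)$ time. It can be built in $\Ot(M)$ time, with high probability of success.
\end{lemma}

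\begin{proof}
We describe a structure of size $\Oh(M/R)$ that finds any fixed $x\in f^{-1}(y)$ with probability at least $1/6$, and never outputs a wrong element. The lemma follows by taking $\Oh(\log n)$ independent copies, removing duplicates from their output, and applying the union bound over all $x$.

For $i=1,\dots,R-1$, let $g_i(j,y)=A_ij+B_iy+C_i \bmod M$, where all coefficients are independent and uniform. On two different arguments, the values of $g_i$ are independent and uniform. We create $R$ \emph{tables}, numbered $0,\dots,R-1$, with $\mu=\lceil M/R^2\rceil$ \emph{chains} each. Note that $1\le\mu R^2/M\le2$. A chain of table $j$ is a sequence $x_1,\dots,x_R$, where $x_1$ is uniform and independent of all other choices, and $x_{i+1}=g_i(j,f(x_i))$. We call $i$ the \emph{column} of $x_i$. We store the coefficients and the sorted list of triples $(j,f(x_R),x_1)$, one per chain. This takes $\Oh(R+R\mu)=\Oh(M/R)$ words and $\Oh(M)$ evaluations of $f$.

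Given $y$, we make one \emph{trial} for each table $j$ and column $i$. It sets $y_i=y$ and computes $y_{t+1}=f(g_t(j,y_t))$ for $t=i,\dots,R-1$. Every chain of table $j$ with $f(x_R)=y_R$ raises an \emph{alarm}. On an alarm we recompute $x_i$ from $x_1$, and output it if $f(x_i)=y$. We abort if there are more than $12R^2$ alarms in total. Each trial and each alarm takes $\Ot(R)$ time, so the query takes $\Ot(R^3)$ time. If $x$ appears in column $i$ of a chain of table $j$, then this chain raises an alarm in the trial for $j$ and $i$, so $x$ is output unless we abort.

We first bound the probability of aborting. Fix a trial and a chain of the same table. As $x_i$ is uniform, $f(x_i)=y_i$ holds with probability at most $R/M$. Suppose that $f(x_t)\ne y_t$. Both values are independent of $g_t$, so $g_t$ maps them to two independent uniform elements, and $f(x_{t+1})=y_{t+1}$ holds with conditional probability at most $R/M$. The chain thus raises an alarm with probability at most $R^2/M$. The expected number of alarms is at most $R^2\cdot\mu\cdot R^2/M\le2R^2$, so we abort with probability at most $1/6$.

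Now let $Z$ be the number of entries of all chains that are equal to $x$. Every entry is uniform, so $\E Z=\mu R^2/M\ge1$. Consider two different entries. If they are in different columns, the later one is uniform conditioned on all earlier columns, so both equal $x$ with probability $1/M^2$. The same holds if both are in column $1$. If both are in column $i+1$, they are independent and uniform conditioned on the earlier columns, unless $g_i$ receives the same argument in the two chains. This can happen only within one table, and by the argument of the previous paragraph its probability is at most $R^2/M$. In that case both entries equal $x$ with conditional probability $1/M$. There are at most $R^2\mu^2$ ordered pairs of entries that share a table and a column, so
\[
\E Z^2\le\E Z+(\E Z)^2+R^2\mu^2\cdot\frac{R^2}{M^2}=\E Z+2(\E Z)^2\le3(\E Z)^2 .
\]
By the Cauchy--Schwarz inequality, $\Pr[Z>0]\ge(\E Z)^2/\E Z^2\ge1/3$. Therefore $x$ is output with probability at least $1/3-1/6=1/6$.
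\end{proof}

\paragraph{Setup.}
We turn to Lemma~\ref{lem:range}. If $N<R^3$, a query simply tests every item. Otherwise we choose a prime $M$ with $N\le M\le2N$, and add invalid items so that the items are the elements of $\Z_M$.

\paragraph{Preprocessing.}
We sort the valid items by $\prec_1$ and cut them into \emph{buckets} of $R$ consecutive items, the last one possibly smaller. For each level $t=0,\dots,\lceil\log N\rceil$, we group the buckets into \emph{nodes} of $2^t$ consecutive buckets, again with the last one possibly smaller. Within each node, we sort the items by $\prec_2$ and cut them into \emph{blocks} of $R$ consecutive items in the same way. A node has as many blocks as buckets, and the blocks on level $0$ are the buckets themselves. We store the first and the last item of every bucket and of every block, together with prefix sums of the sizes and of the weights of the blocks. This takes $\Oh(N/R)$ words per level.

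Number the blocks of level $t$ consecutively from $0$. Let $f_t(z)$ be the number of the block containing $z$ if $z$ is valid, and let $f_t(z)=z$ otherwise. We can evaluate $f_t$ in $\Ot(1)$ time: a binary search in $\prec_1$ finds the bucket of $z$, and so its node, and a binary search in $\prec_2$ finds its block. Each value has at most $R+1$ preimages, and $(R+1)^2\le R^3\le M$. We apply Lemma~\ref{lem:invert} to every $f_t$ with parameter $R+1$. After this, the items of any bucket or block can be listed in $\Ot(R^3)$ time, by inverting $f_t$ and discarding invalid items. The total space is $\Oh((N/R)\log^2n)$, and the construction takes $\Ot(N)$ time.

\paragraph{Answering a query.}
Let the range be $I_1\cap I_2$. Using the stored first and last items, we find by binary search the consecutive buckets contained in $I_1$, and at most two further buckets that may intersect $I_1$. We list these two and test their items one by one. The contained buckets split into $\Oh(\log N)$ nodes. In each of these nodes, we find in the same way the consecutive blocks contained in $I_2$, and at most two further blocks, which we list and test. The prefix sums give the number and the total weight of the items in the contained blocks, and the stored first item of any of them can serve as the returned item. We have listed $\Oh(\log N)$ buckets and blocks, so the time is $\Ot(R^3)$.

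To report the whole range, we also list the contained blocks. All their items belong to the output, and in each node all but at most one of them have $R$ items. There are thus $\Oh(\log N+k/R)$ such blocks, and the time is $\Ot(R^3+kR^2)$. This proves Lemma~\ref{lem:range}.

\section{Construction Time}\label{sec:time}

\begin{theorem}\label{thm:time}
The data structure of Theorem~\ref{thm:main} can be built in $\Ot(n^{2-2/d})$ time by a randomized algorithm that succeeds with high probability.
\end{theorem}

\begin{proof}
The prefix sums of Lemma~\ref{lem:fp} take $\Ot(n)$ time. For each of the $\Ot(1)$ vectors $q$, we rank the meta-characters by their fingerprints and compute the marks with Theorem~\ref{thm:sync}, in $\Ot(n)$ time. Every run contains a substring of length $\tau$ that starts at a multiple of $\tau$, and by (P1) this substring has the same smallest period as the run. We compute the smallest period of each such substring in $\Oh(\tau)$ time. If it is at most $\tau/3$, we extend the substring in both directions by binary search, and keep the result if it is long and new. The root and the base of a run take $\Oh(\tau)$ fingerprint computations. All of this takes $\Ot(n)$ time.

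For a cross-section $a$, the instances of Lemma~\ref{lem:range} have $\Ot(n/\bar a)=\Ot(nr/|a|)$ items. Here $r$ is the product of the $d-2$ smallest of the $d$ numbers $a_1,\dots,a_{d-1},\bar a$, whose total product is at most $n$. Hence $r\le n^{1-2/d}$, and the sum of the construction times over all $a$ is $\Ot(n^{2-2/d})$. There are $\Oh(n)$ instances, so with high probability all of them are correct.
\end{proof}

\section{A Barrier for Faster Reporting}\label{sec:barrier}

In the set intersection problem we preprocess sets $S_1,S_2,\dots$ of total size $N$, so that given $i\ne j$ we can report the $k$ elements of $S_i\cap S_j$. Goldstein, Kopelowitz, Lewenstein, and Porat~\cite{GKLP} conjectured that query time $\Oh(t+k)$ requires $\tilde\Omega(N^2/t)$ space. We use the form of this conjecture that allows polylogarithmic factors in the query time. For $t=N^{3/5}$ it asks for $\tilde\Omega(N^{7/5})$ space, and so it forces $\alpha\ge7/6$ in the following reduction.

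\begin{theorem}\label{thm:barrier}
Let $\alpha\ge1$ be a constant. Suppose that every three-dimensional text of size $n$ has an index of size $\Ot(n^\alpha)$ that reports all occurrences in $\Ot(m+k)$ time. Then set intersection can be solved in $\Ot(N^{6\alpha/5})$ space and $\Ot(N^{3/5}+k)$ query time.
\end{theorem}

\begin{proof}
The \emph{frequency} of an element is the number of sets containing it. At most $N^{3/5}$ elements have frequency above $N^{2/5}$, and a query tests each of them by binary search in $S_i$ and $S_j$. We split the other elements into $\Oh(\log N)$ groups, with frequencies in $(F/2,F]$ for a power of two $F\le2N^{2/5}$. Such a group has at most $2N/F$ elements, and we handle it as follows.

Let $w=\lceil2\sqrt F\rceil$, and let $V$ be the set of the $w^2$ vectors $(x,y,2w+1-x-y)$ with $1\le x,y\le w$. Assign to every set $S_i$ an independent uniform vector $v_i\in V$. For each element $z$ of the group, create a cube with coordinates in $[-2w,2w]^3$, with the character $\#$ at the origin and $0$ elsewhere. For every set $S_i$ containing $z$ whose vector is not shared by another set containing $z$, write the character $i$ at $-v_i$ and at $v_i$. Stack the cubes along one axis. The resulting text has size $\Oh((N/F)F^{3/2})=\Oh(N^{6/5})$. We pad it with zeros to size $\Theta(N^{6/5})$ and index it.

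For a query $i,j$, the pattern is the box spanning from $-v_i$ to $v_j$, with $i$ at $-v_i$, with $j$ at $v_j$, with $\#$ at the origin, and with $0$ elsewhere. Its size is $\Oh(F^{3/2})=\Oh(N^{3/5})$. An occurrence must align $\#$ with the centre of a cube. The vectors of $V$ have positive coordinates with the same sum, so none of them dominates another, and the box contains no point of $V\cup-V$ besides $-v_i$ and $v_j$. Thus the pattern occurs in the cube of $z$ if and only if both $i$ and $j$ were written there. This implies $z\in S_i\cap S_j$. Conversely, if $z\in S_i\cap S_j$, then both were written with probability at least $1-2F/w^2\ge1/2$.

There are at most $N^2$ triples $(z,i,j)$ with $z\in S_i\cap S_j$, so some choice of $\Oh(\log N)$ assignments covers all of them. A query searches in all the resulting texts and removes duplicates. Each element of the intersection is found $\Oh(\log N)$ times, which gives the claimed bounds.
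\end{proof}

\end{document}
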